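# COMPLETENESS OF THE R-MATRIX FORMULATION OF THE INHOMOGENEOUS QUANTUM GROUPS OF TYPE B, C, D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider inhomogeneous quantum groups with dilatation whose homogeneous part is an arbitrary cocycle twist of a $B_n,C_n,D_n$ quantum group, with $r$ not a root of unity. Every one of them is shown to be the block triangular quotient of an $RTT$ algebra in dimension $N+2$. For a multiparametric homogeneous part we obtain the complete list. It consists of the known groups $ISO_{q,r}(N)$, $ISp_{q,r}(N)$ and of a new series, whose quantum plane commutations contain linear terms. Explicit $R$ matrices and real forms are given for the new series.

---

The symmetry of a noncommutative flat space is an inhomogeneous quantum group, and before building a field theory on such a space one would like to know which of these groups exist. When the rotations carry the standard deformation, the translations have to be accompanied by a dilatation [1]. Aschieri and Castellani [2] obtained multiparametric groups of this kind, $ISO_{q,r}(N)$ and $ISp_{q,r}(N)$, by projection from dimension $N+2$, and so wrote their commutations in $RTT$ form. The geometry of these groups was developed in [3]. The projection supplies examples, but does not tell whether there are others, for instance with lower order terms in the commutations.

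The closest classification results are due to Podleś and Woronowicz. In [4] they gave axioms which allow for such terms, and found the size and the $R$ matrices when the braiding of the translations is involutive or of Hecke type. In [5] they classified the quantum Poincaré groups without dilatation. The $B,C,D$ braiding with $r^2\neq1$ obeys a cubic equation and lies outside these results. It was treated by Zakrzewski [6] in terms of braided groups, without lower order terms.

In this Letter we prove that the projection method is complete: in every dimension, and over any twist of the homogeneous part, it yields all inhomogeneous quantum groups (Theorem 1). The family of [2], however, is not complete, even over its own homogeneous parts. We find all the missing groups (Theorem 2) and show that they inherit its real forms (Theorem 3).

We follow the plan of the lifting method [7], determining first the leading commutations and then the corrections. Lemma 1 adapts the Tannakian splitting of weight filtrations [8]. The twist in Theorem 2 is the $q$-exponential of Giaquinto and Zhang, see [9]. On simple quantum groups such twists, and the parameter values at which they exist, are known from the work of Frønsdal and Hodges [10]. The new points are the inhomogeneous groups they produce and the proof that there are no others.

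Let us fix the notation. We work over $\mathbf C$, with $N\ge3$ in the orthogonal case ($\epsilon=1$), $N\ge4$ even in the symplectic case ($\epsilon=-1$), and $n=[N/2]$. Capital indices take the values $\circ<1<\dots<N<\bullet$, and small ones the values $1,\dots,N$. We set $a'=N+1-a$, $\circ'=\bullet$, and call $a=a'$ the middle index. The parameter $r$ is not a root of unity, and $\lambda=r-r^{-1}$. In the orthogonal case Theorem 1 and its proof also allow $r=1$.

Let $\Gamma$ be the abelian group generated by elements $e_A$ with $e_A+e_{A'}=0$, and put $(e_A,e_B)=\delta_{AB}-\delta_{AB'}$. The parameters $q_{AB}$ are encoded in a bicharacter $Q$ of $\Gamma$, with $Q(e_A,e_B)=r/q_{AB}$ for $B\ne A,A'$, subject to

$$Q(\mu,\mu)=r^{(\mu,\mu)},\qquad\text{whence}\qquad Q(\mu,\nu)Q(\nu,\mu)=r^{2(\mu,\nu)} .\tag{1}$$

The $R$ matrix and the metric are [11,2]

$$R=\sum_{A,B}Q(e_A,e_B)\,\mathsf E_{AA}\otimes\mathsf E_{BB}+\lambda\sum_{A>B}\mathsf E_{AB}\otimes\big(\mathsf E_{BA}-\epsilon_A\epsilon_Br^{\rho_A-\rho_B}\mathsf E_{A'B'}\big),\qquad C_{AB}=\epsilon\,C^{AB}=\epsilon_Ar^{-\rho_A}\delta_{AB'} .\tag{2}$$

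Here $R^{AB}_{DE}$ is the coefficient of $\mathsf E_{AD}\otimes\mathsf E_{BE}$, and $\epsilon_A=1$ except that $\epsilon_A=-1$ for $A>n$ in the symplectic case. Moreover $\rho_{A'}=-\rho_A$, and $\rho_\circ,\rho_1,\dots,\rho_n$ decrease by unit steps to $\rho_n=\frac12,1,0$ for $B_n,C_n,D_n$ respectively. The Hopf algebra $S_{q,r}(N+2)$ is generated by the $T^A_B$, with the matrix coproduct and the relations

$$RT_1T_2=T_2T_1R,\qquad C^{DE}T^A_DT^B_E=C^{AB},\qquad C_{DE}T^D_AT^E_B=C_{AB}.\tag{3}$$

As in [2], no determinant condition is imposed. The inhomogeneous group $IS_{q,r}(N)$, orthogonal or symplectic, is the quotient by

$$T^a_\circ=T^\bullet_b=T^\bullet_\circ=0 .\tag{4}$$

Put $x^a=T^a_\bullet$, $v=T^\bullet_\bullet$, $z=T^\circ_\bullet$. By Theorem 1 of [2], $IS_{q,r}(N)$ is generated by $T^a_b,x^a,v^{\pm1}$. Its defining relations are (3) in dimension $N$ together with

$$T^b_dv=\frac{q_{b\bullet}}{q_{d\bullet}}vT^b_d,\qquad x^av=q_{a\bullet}vx^a,\qquad T^b_dx^a=\frac r{q_{d\bullet}}R^{ab}_{ef}x^eT^f_d,\qquad P_A\,x_1x_2=0,\tag{5}$$

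where $P_A$ is the $q$-antisymmetrizer. The element $zv$ is a nonzero multiple of $C_{ab}x^ax^b$. The Hopf algebra is graded by the degree in $x$, and we denote its part of degree zero by $\mathcal B_{q,r}$. For $Q=r^{(\,,\,)}$ we write $\mathcal B_r=S_r(N)\otimes\mathbf C[v^{\pm1}]$.

*Remark 1:* We use the following standard facts [11,12]. The Hopf algebra $S_r(N)$ is cosemisimple and $T$ is irreducible. The commutant of $T_1T_2$ is spanned by $1$, $\hat R^{ab}_{cd}=R^{ba}_{cd}$ and $K^{ab}_{cd}=C^{ab}C_{cd}$. On the kernel of $K$ the matrix $\hat R$ has the eigenvalues $r$ and $-r^{-1}$, the latter on the image of $P_A$. One has

$$\hat R-\hat R^{-1}=\lambda(1-K),\qquad C_{12}\hat R_{23}^{\pm1}=C_{23}\hat R^{\mp1}_{12},\qquad C_{12}K_{23}=C_{23}.\tag{6}$$

The largest quotient of $T^{\otimes m}$ on which $\hat R_{i,i+1}=r$ and $K_{i,i+1}=0$ for all $i$ is the irreducible comodule $V_m$ of highest weight $me_1$.

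*Remark 2:* The formulas $F^A_D(T^B_E)=R^{AB}_{DE}=\bar F^B_E(T^A_D)$ define a lower triangular antirepresentation $F$ and an upper triangular representation $\bar F$ of $S_{q,r}(N+2)$. Their diagonal entries are the characters $\chi_{e_A}$ and $\bar\chi_{e_A}$, where $\chi_\mu(T^A_B)=\delta^A_BQ(\mu,e_A)$ and $\bar\chi_\mu(T^A_B)=\delta^A_BQ(e_A,\mu)$. Since $F$ kills all $T^B_E$ with $B>E$, it descends to $IS_{q,r}(N)$. With $G=\chi_{e_\bullet}$, the relations (5) of degree one read

$$F^a_e(t_{(1)})\,x^et_{(2)}=t_{(1)}x^a\,G(t_{(2)}),\qquad t\in\mathcal B_{q,r}.\tag{7}$$

Functionals are multiplied by convolution. Put $\alpha_0=e_\circ-e_1$, $g=\chi_{\alpha_0}$ and $\ell=\lambda^{-1}\chi_{e_1}^{-1}F^1_\circ$. Then

$$\Delta\ell=\ell\otimes\varepsilon+g\otimes\ell,\qquad \ell(T)=Q(e_\circ,e_1)\mathsf E_{\circ1}-\mathsf E_{N\bullet}.\tag{8}$$

By continuity (8) defines $\ell$ at $r=1$ as well.

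*Remark 3:* A 2-cocycle on a Hopf algebra $\mathcal H$ is a normalized, convolution invertible bilinear form satisfying $\sigma(a_{(1)},b_{(1)})\sigma(a_{(2)}b_{(2)},c)=\sigma(b_{(1)},c_{(1)})\sigma(a,b_{(2)}c_{(2)})$. The twist $\mathcal H^\sigma$ has the same coproduct as $\mathcal H$ and the product $a\cdot b=\sigma(a_{(1)},b_{(1)})a_{(2)}b_{(2)}\sigma^{-1}(a_{(3)},b_{(3)})$ [13]. For matrix elements,

$$T_1\cdot T_2=JT_1T_2J^{-1},\qquad J^{AB}_{DE}=\sigma(T^A_D,T^B_E).\tag{9}$$

Changing $Q$ at fixed $r$ amounts to a twist by a bicharacter of $\Gamma$, which we call a diagonal twist.

Now let $\mathcal B$ be any twist of $\mathcal B_r$, and let $P_A$ denote the correspondingly conjugated projector. An *inhomogeneous quantum group over* $\mathcal B$ is a Hopf algebra $\mathcal A$, generated by the Hopf subalgebra $\mathcal B$ and by elements $x^a$, such that

i) $\Delta x^a=T^a_b\otimes x^b+x^a\otimes v$;

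ii) $\mathcal A_1=\mathcal B+\sum_ax^a\mathcal B$ is a $\mathcal B$-bimodule different from $\mathcal B$;

iii) the entries of $P_Ax_1x_2$ lie in $\mathcal A_1$.

Conditions i) and ii) are the axioms of [4] for the translations $x^av^{-1}$. Condition iii) says that the translations $q$-commute up to lower order terms. Nothing more is assumed about the relations or the size of $\mathcal A$. The spaces $\mathcal A_0=\mathcal B$, $\mathcal A_m=(\mathcal A_1)^m$ filter $\mathcal A$, and $\operatorname{gr}\mathcal A$ again satisfies i)–iii).

**Theorem 1:** *Every inhomogeneous quantum group $\mathcal A$ over a twist of $\mathcal B_r$ is isomorphic to a twist of some $IS_{q,r'}(N)$, with $r'=r^{\pm1}$. There are a solution $\mathbf R$ of the Yang–Baxter equation and a metric $\mathbf C$ in dimension $N+2$ such that $\mathcal A$ is generated by elements $T^A_B$, with the matrix coproduct, and has as defining relations (4) and the relations (3) for $\mathbf R,\mathbf C$.*

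*Proof:* We first twist away the lower order terms, then determine the leading ones, and finally exclude relations of higher degree.

*Lemma 1:* There is a cocycle $\sigma$ on $\operatorname{gr}\mathcal A$, trivial on $\mathcal B\otimes\mathcal B$, and an isomorphism $\mathcal A\cong(\operatorname{gr}\mathcal A)^\sigma$ which is the identity on $\mathcal B$.

*Proof:* The subcoalgebras $\mathcal B^k=S_r(N)v^k$ grade the algebra $\mathcal B$, whatever the twist. Being cosemisimple, $\mathcal B$ is the coradical of $\mathcal A$, so there is a coalgebra projection $\mathcal A\to\mathcal B$ ([14], Theorem 5.4.2). Let $\pi_k$ be its composition with the functional equal to $\varepsilon$ on $\mathcal B^k$ and to zero on the other summands. The $\pi_k$ are orthogonal idempotents with sum $\varepsilon$.

Hence $\mathcal A=\bigoplus\mathcal A^{ij}$, where $\mathcal A^{ij}$ is the image of $a\mapsto\pi_i(a_{(1)})a_{(2)}\pi_j(a_{(3)})$. By i), only $j-i=m$ occurs in $\mathcal A_m/\mathcal A_{m-1}$. Therefore $\mathcal A^{ij}=0$ for $j<i$, $\mathcal A^{ii}=\mathcal B^i$, and the grading by $j-i$ identifies the coalgebras $\mathcal A$ and $\operatorname{gr}\mathcal A$.

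Every finite dimensional right comodule $M$ is graded by $M^k=\pi_kM$. The sums $M^{\le k}$ are subcomodules, and $M^{\le k}/M^{\le k-1}$ has its matrix elements in $\mathcal B^k$. This property determines the filtration. Consequently the two gradings of $M\otimes M'$, its own and the product grading, split the same filtration. There is a unique linear map which carries the first grading to the second and induces the identity on the associated graded space. It is the action of

$$\omega=\sum_k\Big(\sum_{i+j=k}\pi_i\otimes\pi_j\Big)*(\pi_k\circ\mathrm{mult}).$$

Both sides of the cocycle identity for $\omega$ act on a triple tensor product as the analogous unique map, so $\omega$ is a cocycle.

In $\mathcal A^\omega$ we have $\pi_k(a\cdot b)=\sum_{i+j=k}\pi_i(a)\pi_j(b)$, so the twisted product respects the grading by $j-i$. Since $\omega$ is trivial on $\mathcal B\otimes\mathcal B$, the twist does not change $\operatorname{gr}\mathcal A$. Thus $\mathcal A^\omega\cong\operatorname{gr}\mathcal A$, and we take $\sigma=\omega^{-1}$. $\square$

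The cocycle which takes $\mathcal B$ back to $\mathcal B_r$ can be pulled back along $\operatorname{gr}\mathcal A\to\mathcal B$. It twists $\operatorname{gr}\mathcal A$ into a graded inhomogeneous quantum group $\mathcal G$ over $\mathcal B_r$.

*Lemma 2:* $\mathcal G$ is a quotient of some $IS_{q,r'}(N)$, $r'=r^{\pm1}$, by a graded Hopf ideal which vanishes in degrees $0$ and $1$.

*Proof:* The degree one part $\mathcal G_1$ is a Hopf module over $\mathcal B_r$, generated by the coinvariant elements $x^av^{-1}$. These are independent because $T$ is irreducible. Hence the $x^a$ are a basis of the right $\mathcal B_r$-module $\mathcal G_1$.

Expand $T^b_dx^a$ and $vx^a$ in this basis. Comparing right coactions gives

$$T_1x_2=M\,x_1T_2,\qquad vx=s\,xv$$

with numerical matrices $M$ and $s$. Comparing left coactions shows that $s$ is a scalar and that $M$ commutes with $T_1T_2$. Thus $M=a+b\hat R+cK$. Moving $x$ through the relations (3) gives, as in [6],

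$$\hat R_{12}M_{23}M_{12}=M_{23}M_{12}\hat R_{23},\qquad C_{12}M_{23}M_{12}=C_{23}.$$

Restrict the first equation to the span of the basis tensors with indices $112,121,211$. There $K_{12}=K_{23}=0$ and $\hat R_{12}\ne\hat R_{23}$, and the equation becomes

$$a(a+b\lambda)(\hat R_{12}-\hat R_{23})=0 .$$

So $M=b\hat R^{\pm1}+\tilde cK$. By (6), the second equation now reads $(b\hat R^{\mp1}+\tilde c)M=1$. On the kernel of $K$ this says that $b^2+b\tilde c\,y=1$ for both eigenvalues $y$ of $\hat R^{\pm1}$. Hence $\tilde c=0$ and $b^2=1$.

The part of $\Delta(P_Ax_1x_2)=0$ in $\mathcal G_1\otimes\mathcal G_1$ gives $P_A(M+s)=0$, that is $s=br^{\mp1}$. For the upper sign we have found the relations (5) with $q_{a\bullet}=br$. The lower sign reduces to the upper one by the relabelling $a\to a'$. Indeed this turns $\hat R^{-1}$ into the matrix $\hat R$ of parameter $r^{-1}$, and $C$ into the metric of that parameter, up to a sign. $\square$

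*Lemma 3:* A graded Hopf ideal $\mathcal J$ of $IS_{q,r}(N)$ which vanishes in degrees $0$ and $1$ is zero.

*Proof:* Let $\Pi=\bigoplus\Pi_m$ be the subalgebra generated by the $x^a$. As a Hopf module, $\mathcal J_m$ is generated by $\mathcal J\cap\Pi_m$. The $RTT$ relations give $zx^a=q_{a\bullet}x^az$, so that $L=zv$ is central in $\Pi$. By Remark 1, $\Pi_m/L\Pi_{m-2}$ is a quotient of $V_m$. Therefore

$$\dim\Pi_m\le\sum_j\dim V_{m-2j}.$$

If $L^j(x^1)^{m-2j}$ is nonzero modulo $\mathcal J$, it generates a copy of $V_{m-2j}$ under the left coaction of $\mathcal B_{q,r}$. These comodules are inequivalent. So it suffices to show that no $z^j(x^1)^p$ lies in $\mathcal J$.

The operator $D=(\ell\otimes\mathrm{id})\Delta$ preserves $\mathcal J$, since $\ell$ is supported in degree one. Put $(m)=1+r^2+\dots+r^{2m-2}\neq0$. From (8) we find

$$D\big(z^j(x^1)^p\big)=Q(e_\circ,e_1)\,(j)\,x^1z^{j-1}(x^1)^p,\qquad D\big((x^N)^p\big)=-(p)\,v(x^N)^{p-1}.$$

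By the second formula no power of $x^N$ lies in $\mathcal J$. The same then holds for $(x^1)^p$, which belongs to the same irreducible comodule as $(x^N)^p$. The first formula and induction on $j$ finish the proof. $\square$

The three lemmas give $\mathcal A\cong IS_{q,r'}(N)^\sigma$ for some cocycle $\sigma$. Pull $\sigma$ back to the free algebra $\mathcal F$ on the $T^A_B$. In each degree the twisted monomials are invertible linear combinations of the old ones, so $\mathcal F^\sigma$ is free on the same generators.

The relations (3), (4) span a coideal $\mathcal C$, and $\sigma^{\pm1}$ vanishes whenever one argument lies in $\mathcal F\mathcal C\mathcal F$. Hence $\mathcal C$ generates the same ideal for both products. By (9), in terms of the twisted product $\mathcal C$ is spanned by (4) and by the relations (3) for

$$\mathbf R=J_{21}RJ^{-1},\qquad\mathbf C^{AB}=J^{AB}_{DE}C^{DE},\qquad\mathbf C_{AB}=C_{DE}(J^{-1})^{DE}_{AB}.\tag{10}$$

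The matrix $\mathbf R$ is the twisted $R$ matrix of $S_{q,r'}(N+2)^\sigma$, so it solves the Yang–Baxter equation. This proves Theorem 1. $\square\square$

*Note 1:* The homogeneous part is not required to preserve a maximal torus. Thus the theorem covers Belavin–Drinfeld twists and, at $r=1$, Jordanian twists.

*Note 2:* The proof of Lemma 3 also fixes the size of $\mathcal A$. The module $\operatorname{gr}\mathcal A$ is free over $\mathcal B$, with Hilbert series $(1-t)^{-N}$ in the orthogonal case and $(1-t)^{-N}(1-t^2)^{-1}$ in the symplectic case. The extra factor comes from $C_{ab}x^ax^b$, which is never of lower order. So in the symplectic case, over any twist, the translations deform the Heisenberg group of dimension $N+1$ and cannot deform $\mathbf C^N$.

We turn to the explicit classification over $\mathcal B_{q,r}$. Let $\alpha=e_i-e_j$ be a simple root of the homogeneous group with $(\alpha,\alpha)=2$. Thus $1\le i<n$ and $j=i+1$, or, for $D_n$ only, $(i,j)=(n-1,n+1)$. We call $Q$ *resonant for* $\alpha$ if

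$$Q(\alpha_0,\xi)\,Q(\xi,\alpha)=1\qquad\text{for all }\xi\in\Gamma .\tag{11}$$

This can happen for at most one root: for two roots, $\xi=\alpha-\tilde\alpha$ would contradict (1).

By (1), condition (11) is equivalent to $Q(\alpha_0-\alpha,\xi)=r^{-2(\alpha,\xi)}$. This holds automatically for $\xi=\alpha_0-\alpha$, and for $\xi=e_a$ it determines $q_{a\bullet}$. Hence, *for every choice of the $q_{ab}$ and of $\alpha$, exactly one choice of the $q_{a\bullet}$ is resonant for $\alpha$.*

**Theorem 2:** *(a) Let $Q$ be resonant for $\alpha=e_i-e_j$, and put*

$$J=1+\big(Q(e_i,e_j)\mathsf E_{ji}-\mathsf E_{i'j'}\big)\otimes\big(Q(e_\circ,e_1)\mathsf E_{\circ1}-\mathsf E_{N\bullet}\big).\tag{12}$$

*The relations (3), (4), with $\mathbf R=J_{21}RJ^{-1}$ and the unchanged metric $C$, define an inhomogeneous quantum group $IS^\alpha_{q,r}(N)$ over $\mathcal B_{q,r}$, whose associated graded is $IS_{q,r}(N)$. It is not isomorphic to any $IS_{q',r'}(N)$. Its translations satisfy*

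$$x^jx^N-q_{jN}\,x^Nx^j=-\frac{q_{ji}}r\,x^iv .\tag{13}$$

*(b) Every inhomogeneous quantum group over $\mathcal B_{q,r}$ is isomorphic to some $IS_{q',r'}(N)$ or $IS^\alpha_{q',r'}(N)$, with $r'=r^{\pm1}$. More precisely, suppose that $\operatorname{gr}\mathcal A=IS_{q,r}(N)$. Then $\mathcal A$ is isomorphic, by a map which is the identity on $\mathcal B_{q,r}$, either to $IS_{q,r}(N)$ or, if $Q$ is resonant for $\alpha$, to $IS^\alpha_{q,r}(N)$.*

*Proof:* Write $\mathcal I=IS_{q,r}(N)$ and $\mathcal B=\mathcal B_{q,r}$. Both are graded by $\Gamma$, with $T^A_B$ of weight $e_A-e_B$.

(a) Put $k=\lambda^{-1}\bar\chi_{e_i}^{-1}\bar F^i_j$. For $D_n$ one has $\bar F^n_{n+1}=0$, so in all cases no intermediate index contributes to $\Delta k$. By (11),

$$\Delta k=k\otimes g+\varepsilon\otimes k,\qquad k(T)=Q(e_i,e_j)\mathsf E_{ji}-\mathsf E_{i'j'} .$$

In particular $k$ descends to $\mathcal I$. The functionals $\ell$ and $k$ are supported in the weights $\alpha_0$ and $-\alpha$. Since $Q(\alpha_0,\alpha_0)=Q(\alpha_0,-\alpha)=r^2$, we have $g\ell=r^2\ell g$ and $gk=r^2kg$. It follows that

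$$\Delta[k,\ell]=[k,\ell]\otimes g+g\otimes[k,\ell].$$

No generator has weight $\alpha_0-\alpha$, and therefore $[k,\ell]=0$.

Define

$$\sigma=\exp_{r^2}(k\otimes\ell)=\sum_{m\ge0}\frac{k^m\otimes\ell^m}{(1)(2)\cdots(m)} .$$

The sum is finite on each element, since $\ell^m$ is supported in degree $m$. The elements $X=k\otimes\ell\otimes\varepsilon$, $Y=k\otimes g\otimes\ell$, $Z=\varepsilon\otimes k\otimes\ell$ obey $YX=r^2XY$, $YZ=r^2ZY$, $XZ=ZX$. The $q$-binomial formula then gives

$$\exp_{r^2}(X)\exp_{r^2}(Y+Z)=\exp_{r^2}(X)\exp_{r^2}(Z)\exp_{r^2}(Y)=\exp_{r^2}(Z)\exp_{r^2}(X+Y),$$

which is the cocycle identity.

We set $IS^\alpha_{q,r}(N)=\mathcal I^\sigma$. As $\sigma$ is trivial on $\mathcal B\otimes\mathcal B$, the homogeneous part and the associated graded are unchanged. Since $\ell(T)^2=0$, the matrix $J$ of (9) is (12). The metric in (10) is unchanged, because $\alpha_0-\alpha$ is not of the form $e_A+e_B$. This gives the stated presentation.

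For $t\in\mathcal B$ the twisted products are

$$x^a\cdot x^c=x^ax^c-\delta^c_N\,k(T^a_e)\,x^ev,\qquad x^a\cdot t=x^at,\qquad t\cdot x^a=tx^a+t_{(1)}T^a_N\,k(t_{(2)})-\delta^a_N\,k(t_{(1)})\,t_{(2)}v .$$

The first formula and the relation $x^jx^N=q_{jN}x^Nx^j$ of $\mathcal I$ give (13). The other two turn (7) into

$$t_{(1)}\cdot x^a\,G(t_{(2)})-F^a_e(t_{(1)})\,x^e\cdot t_{(2)}=\big[t_{(1)}T^a_N\,k(t_{(2)})-\delta^a_N\,k(t_{(1)})\,t_{(2)}v\big]G(t_{(3)}).\tag{14}$$

Let $\varphi$ be the character of $\mathcal B$ with $\varphi(T^a_b)=\delta^a_b$ and $\varphi(v)=2$. If it extended to $\mathcal I^\sigma$, with $\varphi(x^a)=w^a$, then (14) would give

$$F^a_e(t)w^e-G(t)w^a=\delta^a_N\,(kG)(t).\tag{15}$$

For $t=T^j_i$ and $a=N$ the left side vanishes and the right side does not. So $\varphi$ does not extend. In $IS_{q',r'}(N)$, on the other hand, every character of the coradical extends, by projection on degree zero. This proves (a).

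(b) We need the Hochschild cohomology of $\mathcal I$. Let $H_m$ be the space of normalized bilinear forms $\zeta$ on $\mathcal I$, supported in total degree $m$, such that

$$\zeta(a,b)\varepsilon(c)+\zeta(ab,c)=\varepsilon(a)\zeta(b,c)+\zeta(a,bc),$$

taken modulo the forms $\partial f(a,b)=f(a)\varepsilon(b)+\varepsilon(a)f(b)-f(ab)$.

*Proposition:* $H_m=0$ for $m\ge2$. Moreover $\dim H_1\le1$, and $H_1=0$ unless $Q$ is resonant.

*Proof:* The form $\zeta$ defines a graded algebra $\mathcal I\oplus\mathbf C\vartheta$, with $\vartheta$ of degree $m$. Its product is $ab+\zeta(a,b)\vartheta$, with $a\vartheta=\vartheta a=\varepsilon(a)\vartheta$ and $\vartheta^2=0$. The class of $\zeta$ vanishes exactly when the $x^a$ have homogeneous lifts to this algebra satisfying (7) and $P_Ax_1x_2=0$. These relations have degree at most two, so $H_m=0$ for $m\ge3$.

Put $\beta_a=e_\circ+e_a$. For $m=2$, relation (7) holds and $P_Ax_1x_2=w\vartheta$ for some tensor $w$. Using (7) twice we get

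$$F^a_e(t_{(1)})F^c_f(t_{(2)})\,w^{ef}=G^2(t)\,w^{ac}.$$

Take $t=T^d_d$ and $t=v$. If $w^{ac}\ne0$, it follows that $Q(\beta_a+\beta_c,\xi)=1$ for all $\xi$. For $\xi=\beta_a+\beta_c$ this contradicts (1). Hence $w=0$.

For $m=1$ the quadratic relation holds for any lifts, while the two sides of (7) differ by $\eta^a(t)\vartheta$. Associativity gives

$$\eta(tt')=F(t')\eta(t)+G(t)\eta(t'),\qquad F=(F^a_e).\tag{16}$$

Replacing $x$ by $x+w\vartheta$ adds $Fw-Gw$ to $\eta$. Thus $H_1$ embeds into the space of solutions of (16) modulo these trivial ones. In the Appendix we show that this space has dimension at most one, and vanishes unless $Q$ is resonant. $\square$

The algebra $\mathcal B_{q,r}$ is a diagonal twist of $\mathcal B_r$. By Lemmas 2 and 3, the associated graded of any inhomogeneous quantum group over it is a diagonal twist of a member of the family $IS_{q',r'}(N)$, hence again a member. It therefore suffices to prove the second statement of (b).

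By Lemma 1, $\mathcal A\cong\mathcal I^\tau$, where $\tau=\varepsilon\otimes\varepsilon+\tau_1+\tau_2+\cdots$ and $\tau_m$ has total degree $m$. If two such cocycles agree in degrees below $m$, their difference in degree $m$ defines a class in $H_m$. Suppose this difference is $\partial f$, with $f$ of degree $m$, and put $h=\varepsilon+f$. The gauge transformation

$$\tau\mapsto(h\otimes h)*\tau*(h^{-1}\circ\mathrm{mult})$$

makes the two cocycles agree in degree $m$ too. It changes $\mathcal I^\tau$ only by the isomorphism $a\mapsto h(a_{(1)})a_{(2)}h^{-1}(a_{(3)})$, which fixes $\mathcal B$. An infinite sequence of such steps stabilizes in each degree.

By the Proposition, $\mathcal I^\tau$ is therefore determined by the class $[\tau_1]\in H_1$. The automorphisms $x\mapsto sx$ of $\mathcal I$ rescale this class. If $[\tau_1]=0$ we obtain $\mathcal I$. Otherwise $Q$ is resonant. The cocycle $\sigma$ of part (a) has a nonzero class, since $\mathcal I^\sigma\not\cong\mathcal I$, and this class spans $H_1$. Hence $\mathcal A\cong IS^\alpha_{q,r}(N)$, and Theorem 2 is proved. $\square\square$

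*Note 3:* For $N=3$ there is no root $\alpha$, and the family of [2] is complete. For every $N\ge4$ it is incomplete, whatever the values of the $q_{ab}$.

*Note 4:* Roots of unity other than the orthogonal case $r=1$ of Theorem 1 are not treated here. For a non-diagonal twist of the homogeneous part, Theorem 1 gives the $R$-matrix formulation but no explicit list.

We close with the real forms. The conjugations of $IS_{q,r}(N)$ found in [2] are $(T^A_B)^*=T^{sA}_{sB}$. Here $s$ is the identity or, for $D_n$, the exchange of the indices $n$ and $n+1$. They are defined when

$$|r|=1,\qquad\overline{Q(s\mu,s\nu)}=Q(\mu,\nu)^{-1}.\tag{17}$$

**Theorem 3:** *Let $Q$ satisfy (17) and be resonant for $\alpha$. Then the conjugation of $\mathcal B_{q,r}$ extends in exactly one way to a conjugation of $IS^\alpha_{q,r}(N)$.*

*Proof:* We first show that a Hopf automorphism $\psi$ of $\mathcal I^\sigma$ which fixes $\mathcal B$ is the identity. The vector $\psi(x)$ satisfies i). Its homogeneous components therefore lie in $\mathcal A^{01}$, apart from the one in $\mathcal B$, and so $\psi(x)=cx+y$ with $c$ a scalar and $y^a\in\mathcal B$. Applying $\pi_1$ to each factor of $\Delta y=T\otimes y+y\otimes v$ gives $y=wv-Tw$, with $w=\pi_1(y)$.

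Now $y$ satisfies (14) with the right side multiplied by $1-c$. Applying $\varphi$ we obtain (15) with the same factor. Taking $t=T^j_i$ gives $c=1$. Taking $t=T^d_d$ and $t=v$ then gives $w=0$, because $Q(\beta_a,\beta_a)\neq1$.

Put $\sigma^\dagger(a,b)=\overline{\sigma(b^*,a^*)}$. The conjugation of $\mathcal I$ is an antilinear, antimultiplicative coalgebra isomorphism $\mathcal I^\sigma\to\mathcal I^{\sigma^\dagger}$. Hence $\varphi$ does not extend to $\mathcal I^{\sigma^\dagger}$ either. By Theorem 2 there is an isomorphism $\mathcal I^{\sigma^\dagger}\to\mathcal I^\sigma$ fixing $\mathcal B$.

The composite of the two maps extends the conjugation of $\mathcal B$. Its square is an automorphism fixing $\mathcal B$, so it is an involution. The product of any two extensions is also such an automorphism, which gives uniqueness. $\square$

If $Q$ satisfies (17) and is resonant for $\alpha$, it is also resonant for $s\alpha$, so that $s\alpha=\alpha$. Conversely, let $s\alpha=\alpha$ and let (17) hold for the homogeneous parameters $q_{ab},r$. The resonant $q_{a\bullet}$ then satisfy (17) too, by their uniqueness. We thus obtain:

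- the real quantum groups $ISO^\alpha_{q,r}(n,n)$, $ISO^\alpha_{q,r}(n,n+1)$ and the real symplectic form of $ISp^\alpha_{q,r}(2n)$, for every $\alpha$;
- the real quantum groups $ISO^\alpha_{q,r}(n+1,n-1)$, for $\alpha=e_i-e_{i+1}$ with $i\le n-2$.

For $N=4$ the exchange $s$ permutes the two simple roots, and resonance is impossible. So, for $r$ not a root of unity, the quantum Poincaré groups $ISO_{q,r}(3,1)$ of [2] are rigid: any lower order terms added to their commutations can be removed by a change of generators.

## APPENDIX: the solutions of equation (16)

We prove that the solutions of (16), modulo the maps $Fw-Gw$, form a space of dimension at most one, which is zero unless $Q$ is resonant.

Let $\theta^{ab}=1$ for $a>b$ and $\theta^{ab}=0$ otherwise. For $b\ne f'$ and $d\ne h'$, the $RTT$ relations read

$$Q(e_b,e_f)\,T^b_dT^f_h-Q(e_d,e_h)\,T^f_hT^b_d=\lambda(\theta^{hd}-\theta^{bf})\,T^f_dT^b_h .\tag{A1}$$

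Let $\mathfrak m\subset\mathcal B$ be the ideal generated by the off-diagonal entries of $T$. We write $\equiv$ for equality modulo $\mathfrak m^2$.

*a) Reduction to one entry.* A solution $\eta$ is determined by its values on the generators. It is therefore a finite sum of homogeneous solutions, for each of which there is a $\mu\in\Gamma$ such that every $\eta^c$ is supported in weight $\mu-\beta_c$. Take $\eta$ homogeneous, and let $a$ be the least index with $\eta^a\ne0$. Then $\delta=\eta^a$ satisfies

$$\delta(tt')=\delta(t)\chi_{e_a}(t')+G(t)\delta(t'),$$

so it kills $\mathfrak m^2$. Note that $\chi_{e_a}G^{-1}=\chi_{\beta_a}\ne\varepsilon$. Put $\gamma=\mu-\beta_a$.

If $\gamma=0$, then $\delta$ factors through the commutative algebra $\mathcal B/\mathfrak m$. The equation $\delta(tt')=\delta(t't)$ shows that it is a multiple of $\chi_{e_a}-G$. Subtracting a trivial solution then increases $a$. So we may assume that $\delta(T^b_d)\neq0$ for some $b\ne d$, with $\gamma=e_b-e_d$.

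*b) The possible entries.* Suppose that $c$ lies strictly between $b$ and $d$, with $c\ne b',d'$. Then (A1) for the pair $T^c_d,T^b_c$ gives $T^b_dT^c_c\equiv0$, which is impossible. Hence $|b-d|=1$, or else $N=2n$ and $\{b,d\}$ is $\{n-1,n+1\}$ or $\{n,n+2\}$.

For $D_n$ the case $\{b,d\}=\{n,n+1\}$ is excluded. Indeed the $RTT$ and metric relations give respectively

$$rT^b_nT^b_{n+1}\equiv r^{-1}T^b_{n+1}T^b_n,\qquad T^b_nT^b_{n+1}\equiv-T^b_{n+1}T^b_n,$$

and $r^2\ne-1$.

For $C_n$ the entries $T^{n+1}_{n-1}$ and $T^{n+2}_n$ are excluded. The $RTT$ relation with upper indices $(n,n+1)$ and lower indices $(n-1,n)$, and the relation $C_{ef}T^e_{n-1}T^f_n=0$, give respectively

$$T^{n+1}_{n-1}T^n_n\equiv-r^{-1}\,T^{n-1}_{n-1}T^{n+2}_n,\qquad T^{n+1}_{n-1}T^n_n\equiv r^{-3}\,T^{n-1}_{n-1}T^{n+2}_n .$$

Hence, if $b>d$, the weight $-\gamma$ is a simple root.

*c) The resonance.* We claim that

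$$Q(\beta_a,\xi)=Q(\gamma,\xi)^{-1}\quad\text{if }b<d,\qquad\qquad Q(\beta_a,\xi)=Q(\xi,\gamma)\quad\text{if }b>d.\tag{A2}$$

For $c\ne b',d'$, including $c=\bullet$ with $T^\bullet_\bullet=v$, we have

$$Q(e_c,e_b)T^c_cT^b_d-Q(e_c,e_d)T^b_dT^c_c=\lambda(\theta^{dc}-\theta^{cb})T^b_cT^c_d .$$

The right side matters only when $b<d$ and $c\in\{b,d\}$, and then it changes a coefficient $r$ on the left into $r^{-1}$. Applying $\delta$ gives (A2) for $\xi=e_c$, and hence for $\xi=e_{c'}$.

If $d=b'$, we are in type $C_n$ with $\{b,d\}=\{n,n+1\}$. The missing case $\xi=e_b$ then follows from $C^{bd}T^b_bT^b_d+C^{db}T^b_dT^b_b\equiv0$. Thus (A2) always holds on $2\Gamma$, and it holds on all of $\Gamma$ if neither $b$ nor $d$ is the middle index.

If $b<d$, the choice $\xi=2\mu$ gives $r^{2(\mu,\mu)}=1$. This is impossible, since $\mu=\beta_a+\gamma$ contains $e_\circ$ with coefficient one. So $b>d$, and $\alpha=-\gamma$ is a simple root. The choice $\xi=2(\beta_a-\alpha)$ now gives $(\alpha,\alpha)=(\beta_a,\beta_a)\le2$. In particular $d\ne b'$.

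*d) The index $a$ equals $N$.* The vector $y=\eta(T^b_d)$ has only its $a$-th component different from zero. We claim that

$$F(T^f_h)\,y=0\qquad\text{whenever } f<h,\ f\ne b',\ h\ne d' .\tag{A3}$$

Apply $\eta$ to (A1), recalling that $F$ kills the entries below the diagonal and $G$ kills all off-diagonal entries. The left side gives $Q(e_b,e_f)F(T^f_h)y$. The right side has a nonzero coefficient in three cases.

- If $f<h\le d<b$, then $\eta(T^f_dT^b_h)=0$.
- If $d<b<f<h$, then $\eta(T^f_dT^b_h)=F(T^b_h)\eta(T^f_d)$. The only possible component $c$ of $\eta(T^f_d)$ has $e_c=e_a+e_b-e_f$. This forces $c<a$, so the term vanishes.
- If $d<b=f<h$, the right side is $\lambda F(T^f_h)y$, and $Q(e_b,e_b)-\lambda=r^{-1}\ne0$.

This proves (A3).

Suppose that $a<N$, and choose $c>a$ with $c\ne a'$. By (2), both $F(T^a_c)y$ and $F(T^{c'}_{a'})y$ have a nonzero $c$-th component. By (A3) we must then have $a=b'$ or $c=d'$, and also $c=b$ or $a=d$. Each of the four combinations gives $c=a'$ or $d=b'$, a contradiction. Hence $a=N$.

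*e) Conclusion.* We now have $\beta_a=\alpha_0$ and $(\alpha,\alpha)=2$, and (A2) is precisely the resonance condition (11). It singles out $\alpha$. The solution $\eta$ has the single component $\delta$, which is determined by its values on the two generators $T^b_d$ and $T^{d'}_{b'}$ of weight $-\alpha$. These values are linked by

$$C^{dd'}T^b_dT^{d'}_{d'}+C^{bb'}T^b_bT^{d'}_{b'}\equiv0 .$$

So there is at most one independent nontrivial solution. $\square$
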